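\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\pl}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\title[Metastability for upward propagating flames]{Metastability for upward propagating flames\\ in channels of general cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Rakib--Sivashinsky flame equation with small diffusion in a smooth bounded domain of any dimension. Every continuous initial front whose highest point is unique and interior develops a paraboloidal tip, which persists for an exponentially long time. For almost every position of that point we find the sharp asymptotics of this time. We show that the tip then travels to the nearest point of the wall, attaches to it, and follows the gradient of the mean curvature. This proves laws of motion which Sun and Ward and Cheviakov and Ward obtained by formal asymptotics.
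\end{abstract}

\maketitle

\begin{quote}\small
\textsc{Notation.}
The open ball with center $z$ and radius $r$ is $B_r(z)$, and $B_r=B_r(0)$. Spatial gradients are written $D$, the outward unit normal is $\nu$, and $\langle f\rangle$ is the spatial mean of $f$. For $x\in\overline\Omega$ we set $d(x)=\operatorname{dist}(x,\pl\Omega)$, and $p(x)$ is the nearest point of $\pl\Omega$ when it is unique. The principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ of $\pl\Omega$ are positive for a ball, $H=\sum\kappa_i$, and $\nabla H$ is the tangential gradient of $H$. Sets converge in the Hausdorff distance. The letters $C$ and $c$ stand for positive constants which do not depend on $\ep$ or on time.
\end{quote}

\section{Introduction}

A premixed flame rising in a vertical tube takes the shape of a paraboloid. In the model of Rakib and Sivashinsky \cite{RS} this shape is only a very long transient, as was observed numerically in \cite{MS}. The purpose of this paper is to follow the flame rigorously through its formation, its slow drift, its collision with the wall and its motion along the wall, for a general cross-section $\Omega$.

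The height $\Phi^\ep=\Phi^\ep(x,t)$ of the front is the classical solution of
\begin{equation}\label{eq}
\begin{cases}
\Phi^\ep_t=\ep\Delta\Phi^\ep+\frac12|D\Phi^\ep|^2+\Phi^\ep-\langle\Phi^\ep\rangle&\text{in }\Omega\times(0,\infty),\\
\pl_\nu\Phi^\ep=0&\text{on }\pl\Omega\times(0,\infty),\\
\Phi^\ep(\cdot,0)=g&\text{on }\overline\Omega,
\end{cases}
\end{equation}
and its tip is the set $\Gamma^\ep(t)$ of maximum points of $\Phi^\ep(\cdot,t)$. The standing hypothesis is that
\begin{equation}\label{A}
\begin{cases}
\Omega\subset\R^n,\ n\ge1,\text{ is a bounded domain with $C^\infty$ boundary},\\
g\in C(\overline\Omega)\text{ has exactly one maximum point $x_0$, and }x_0\in\Omega .
\end{cases}
\end{equation}
The domain need not be convex, and $g$ may have any number of lower local maxima.

For the tip to have a definite direction in which to leave, we assume in part of the results that
\begin{equation}\label{reg}
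x_0\text{ has a unique nearest point on }\pl\Omega\quad\text{and}\quad J(x_0)>0,
\end{equation}
where
\[
J(x):=\prod_{i=1}^{n-1}\bigl(1-d(x)\kappa_i(p(x))\bigr).
\]
By the theorems of Rademacher and Sard, almost every point of $\Omega$ has this property. Under \eqref{reg} we define $Y:[0,\infty)\to\pl\Omega$ by
\begin{equation}\label{Y}
Y'=\sqrt{2/\pi}\;\nabla H(Y),\qquad Y(0)=p(x_0).
\end{equation}

Finally, to express the lifetime of the paraboloid through $g$ alone, we use the condition
\begin{equation}\label{smooth}
g\text{ is $C^4$ near $x_0$}\quad\text{and}\quad A:=-D^2g(x_0)>0,
\end{equation}
and we then set
\begin{equation}\label{b}
\begin{gathered}
\Sigma(t):=(I+(\e^t-1)A)^{-1},\qquad
q_i(t):=\sum_{j,k}\pl_{ijk}g(x_0)\,(\Sigma(t)^2)_{jk},\\
b:=A^{-1}\int_0^\infty q(t)\,dt .
\end{gathered}
\end{equation}

\begin{thm}\label{main}
Assume \eqref{A} and let $\ep\to0$.

\smallskip\noindent
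{\rm(i)} For each $\lambda<d(x_0)^2/2$, $\Gamma^\ep(t)\to\{x_0\}$ uniformly for $0\le t\le\e^{\lambda/\ep}$.

\smallskip\noindent
{\rm(ii)} If \eqref{reg} holds, there are times $T_\ep$ with $\ep\log T_\ep\to d(x_0)^2/2$ such that
\begin{gather*}
\Gamma^\ep(\tau T_\ep)\to\{x_0\}\quad\text{locally uniformly for }\tau\in[0,1),\\
\textstyle\bigcup_{0\le t\le T_\ep}\Gamma^\ep(t)\to[x_0,p(x_0)],\\
\Gamma^\ep(T_\ep+\ep^{-3/2}\tau)\to\{Y(\tau)\}\quad\text{locally uniformly for }\tau\in[0,\infty).
\end{gather*}
The last convergence is uniform on $[0,\infty)$ if $Y$ tends to a nondegenerate local maximum point of $H$.

\smallskip\noindent
{\rm(iii)} If \eqref{reg} and \eqref{smooth} hold, then
\[
T_\ep=(1+o(1))\sqrt{\frac{\pi J(x_0)}2}\;\frac{\ep^{3/2}}{d(x_0)^3}\,
\exp\Bigl(\frac{d(x_0)^2}{2\ep}+b\cdot(x_0-p(x_0))\Bigr).
\]
\end{thm}

Some condition like \eqref{reg} is needed in (ii). If $\Omega$ is a ball centered at $x_0$ and $g$ is radial, the tip stays near $x_0$ forever.

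When $n=1$, the slope $-\Phi^\ep_x$ solves the Burgers--Sivashinsky equation. Then $J=1$, $Y$ is constant, and \eqref{reg} says that $x_0$ is not the midpoint. In this case Berestycki, Kamin and Sivashinsky \cite{BKS1,BKS2} described the steady states and proved that parabolic fronts persist for exponentially long times. Strani \cite{St} obtained further bounds by a spectral reduction, for more general fluxes. The asymptotic equation for the tip was derived formally by Sun and Ward \cite{SW}.

In the physical dimension $n=2$, the only rigorous metastability result we know of is due to Berestycki, Kagan, Kamin and Sivashinsky \cite{BKKS}. They show that, in a rectangle and for special initial data, the tip stays off the wall for an exponentially long time. Since we do not allow corners, their result is not a special case of (i). For convex planar cross-sections, Cheviakov and Ward \cite{CW} derived by formal asymptotics an equation for the drift to the nearest point of the wall, and a second one for the motion along it. To our knowledge none of the laws of \cite{SW,CW} has been proved before.

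Theorem~\ref{main} follows from three propositions, which contain these laws. To measure how far the front is from a paraboloid with vertex $X$, we put
\[
\cD^\ep(X,t):=\inf_{k\in\R}\ \sup_{x\in\Omega}\Bigl|\exp\Bigl(\frac{\Phi^\ep(x,t)-k}{2\ep}\Bigr)-\exp\Bigl(-\frac{|x-X|^2}{4\ep}\Bigr)\Bigr| .
\]
Note that
\begin{equation}\label{tip}
\Gamma^\ep(t)\subset B_{\sqrt\ep}(X)\quad\text{whenever}\quad\cD^\ep(X,t)\le1/10 .
\end{equation}

\begin{prop}\label{P1}
Assume \eqref{A}. There is $\Lambda_0>0$ such that, for small $\ep$, there are a time $t_\ep=\e^{o(1/\ep)}$ and a $C^1$ curve $X^\ep$ in $\Omega$, defined from $t_\ep$ on and for as long as $d(X^\ep)\ge\Lambda_0\sqrt\ep$, with
\begin{equation}\label{P1est}
\cD^\ep(X^\ep(t),t)\le C\e^{-d(X^\ep(t))^2/4\ep},\qquad
|\dot X^\ep|\le C\ep^{-n/2}\e^{-d(X^\ep)^2/2\ep}.
\end{equation}
Moreover $X^\ep(t_\ep)\to x_0$, and $\Gamma^\ep(t)\to\{x_0\}$ uniformly on $[0,t_\ep]$. If \eqref{smooth} holds, then $X^\ep(t_\ep)=x_0+\ep b+o(\ep)$.
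\end{prop}

\begin{prop}\label{P2}
Assume \eqref{A} and \eqref{reg}, and fix $\Lambda\ge\Lambda_0$ large enough. For small $\ep$, $d(X^\ep)$ decreases and reaches $\Lambda\sqrt\ep$ at a finite time $T_\ep$, and $X^\ep([t_\ep,T_\ep])\to[x_0,p(x_0)]$. On $[t_\ep,T_\ep]$,
\begin{equation}\label{law1}
\dot X^\ep=\sqrt{\frac2{\pi\ep J(X^\ep)}}\;d(X^\ep)^2\,\e^{-d(X^\ep)^2/2\ep}\,\bigl(\nu(p(X^\ep))+r^\ep\bigr),
\end{equation}
where $|r^\ep|\le\omega(\sqrt\ep/d(X^\ep))$ for a function $\omega$, independent of $\ep$, with $\omega(0+)=0$.
\end{prop}

\begin{prop}\label{P3}
In the setting of Proposition~\ref{P2} there are $T_\ep'\in[T_\ep,T_\ep+C|\log\ep|]$ and a $C^1$ curve $Y^\ep:[T'_\ep,\infty)\to\pl\Omega$ such that, uniformly for $t\ge T_\ep'$,
\begin{equation}\label{law2}
\cD^\ep(Y^\ep(t),t)\le C\sqrt\ep,\qquad
\dot Y^\ep=\ep^{3/2}\bigl(\sqrt{2/\pi}\;\nabla H(Y^\ep)+o(1)\bigr).
\end{equation}
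The point $Y^\ep(T'_\ep)$ and the sets $\Gamma^\ep(t)$, $T_\ep\le t\le T_\ep'$, lie within $C\sqrt\ep$ of $X^\ep(T_\ep)$.
\end{prop}

We now explain the ideas of the proofs. The term $+\Phi^\ep$ in \eqref{eq} makes the error in a direct comparison argument grow like $\e^t$. It disappears if one works with the vector field $x+(1-\e^{-t})D\Phi^\ep$, whose components solve
\[
w_t=\ep\Delta w+D\Phi^\ep\cdot Dw .
\]
For large $t$, the front is a paraboloid where this field is constant. We prove that it becomes almost constant by doubling the variables, using only a rough bound on the unknown drift, together with a barrier that grows in time at an exponentially small rate. Both devices were used by Ishii and Souganidis \cite{IS} for quasilinear equations with a given drift. The reflection argument at the maximum point is the one of \cite{IL,AC}.

As in \cite{CW}, an exponential change of unknown turns the paraboloid into a Gaussian spike. We follow the spike by projecting on its neutral modes, a method used for slow motion by Carr and Pego \cite{CP}. The remainder is estimated in the maximum norm, by one argument for interior and boundary spikes. For the motion of boundary spikes by mean curvature in other equations, see Bates, Lu and Zeng \cite{BLZ}.

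Neither \eqref{law1} nor \eqref{law2} is valid when the tip is at distance of order $\sqrt\ep$ from the wall. There we use the logarithmic Sobolev energy. On approaching the wall it falls by a fixed amount below the energy of a full Gaussian, and the only equilibrium which is then available is a single half Gaussian.

\subsection*{Organization of the paper}
Section~\ref{S2} treats the formation of the paraboloid, Section~\ref{S3} its stability, and Section~\ref{S4} the energy. The three propositions are proved in Section~\ref{S5} and the theorem in Section~\ref{S6}. The appendices contain two classification results in the whole space.

\section{The asymptotic constancy}\label{S2}

\subsection*{A change of variables}
From now on \eqref{A} holds, $x_0=0$ and $\ep$ is small. Set $h:=\sqrt\ep$ and $\cO:=h^{-1}\Omega$. For any positive $C^1$ function $a(t)$, the function $u(y,t)=a(t)\exp(\Phi^\ep(hy,t)/2\ep)$ solves
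\begin{equation}\label{u}
u_t=\Delta u+u\log u+\mu(t)u\ \text{ in }\cO,\qquad\pl_\nu u=0\ \text{ on }\pl\cO,
\end{equation}
for some $\mu$. We call the choice of $a$ a normalization. The Gaussians
\[
G_\xi(y):=\e^{-|y-\xi|^2/4}\qquad\text{satisfy}\qquad\Delta G_\xi+G_\xi\log G_\xi+\tfrac n2G_\xi=0 .
\]
The domains $\cO$ are uniformly smooth. Hence the local parabolic estimates up to the boundary \cite{Li}, the Gagliardo--Nirenberg inequality and the $L^2$--$L^\infty$ bound for the Neumann heat semigroup hold with constants independent of $h$.

In this section we normalize by $\langle u\rangle=1$. Then $\max u\ge1$, and $\mu=-\langle u\log u\rangle\le0$ by Jensen's inequality. Put
\[
F:=2Du/u,\qquad L:=\Delta+F\cdot D,\qquad W:=y+(1-\e^{-t})F .
\]
Differentiating \eqref{u} gives $F_t=LF+F$. Since $Ly=F$, we obtain
\begin{equation}\label{W}
W_t=LW,\qquad W(y,0)=y .
\end{equation}
The field $W$ is continuous up to $t=0$, because $|Du|=O(t^{-1/2})$ for fixed $\ep$.

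\subsection*{A barrier function}
Choose $K=K(h)$ with $|\log h|\le K=o(1/h)$ such that
\begin{equation}\label{K}
u(\cdot,0)\le\e^{K^2}\ \text{ in }\cO,\qquad u(\cdot,0)\le h^{n+6}\ \text{ in }\cO\setminus B_K .
\end{equation}
This is possible. Indeed, by \eqref{A}, $\max u(\cdot,0)=\e^{o(1/\ep)}$ and $u(\cdot,0)\le\e^{-c(\delta)/\ep}$ outside $B_{\delta/h}$, so \eqref{K} holds with $K=\delta/h$ for each fixed $\delta>0$ and small $h$. Under \eqref{smooth} we have $u(\cdot,0)\le Ch^{-n}\e^{-c|y|^2}$, and we take $K=|\log h|$.

Fix $\rho>0$ with $\overline B_{4\rho}\subset\Omega$, and with $g\in C^4(\overline B_{4\rho})$ if \eqref{smooth} holds. Set
\[
R:=\rho/h,\qquad S:=\e^{9K^2},\qquad\eta_0:=h^{n+2},\qquad\eta(t):=\eta_0\e^{-t}+\e^{-10K^2},
\]
and define
\[
P(y,t):=\frac{\eta(t)}{u(y,t)}+3\int_0^t\eta(s)\,ds .
\]
We have $(\pl_t-L)u^{-1}=-(\log u+\mu)/u$. Since $\eta'\ge-\eta$, $\mu\le0$ and $3u\ge2+\log u$, it follows that
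\begin{equation}\label{P}
P_t-LP\ge\eta/u,\qquad\eta/u\le P\le\eta/u+4\eta_0\quad\text{for }t\le3S .
\end{equation}

\begin{lem}\label{loc}
For $0\le t\le3S$ we have $|W|\le K+P$ in $\cO$, and
\begin{gather*}
u\le3\eta_0\ \text{ for }|y|\ge6K,\qquad u\le2h^4\eta\ \text{ for }|y|\ge2R,\\
(1-\e^{-t})|Du|\le Ch^2\eta\ \text{ for }|y|\ge3R .
\end{gather*}
\end{lem}

\begin{proof}
Let $t^*\le3S$ be the largest time such that $u|W|\le\eta$ on $\pl\cO\times[0,t^*]$. It is positive by \eqref{K}. We prove the estimates on $[0,t^*]$. The last two of them give $u|W|\le Ch^2\eta$ on $\pl\cO$, which forces $t^*=3S$.

By \eqref{K} and the choice of $t^*$, the inequality $|W|\le K+P$ holds on the parabolic boundary. The maximum principle, applied to $W\cdot e-P$ for unit vectors $e$, extends it to $\cO\times[0,t^*]$. In particular,
\begin{equation}\label{grad}
|2(1-\e^{-t})Du+yu|\le(K+1)u+\eta .
\end{equation}

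We claim that $M(t):=\max u(\cdot,t)\le\e^{3K^2}$. For $t\le1$ this follows by comparison with the equation $M'=M\log M$. For $t\ge1$, \eqref{grad} gives $|Du|\le CM/h$, so $u\ge M/2$ on a set of measure at least $ch^n$. As $\int u=|\cO|\le Ch^{-n}$, we get $M\le Ch^{-2n}$, and the claim follows.

For $K+2\le r=|y|\le4R$, \eqref{grad} implies
\[
2(1-\e^{-t})\,\pl_r(u-\eta)\le-(r-K-1)(u-\eta),
\]
and therefore
\[
u\le\eta+\exp\Bigl(3K^2-\frac{(r-K-1)^2-1}4\Bigr).
\]
Thus $u\le3\eta_0$ for $6K\le r\le4R$. Since $K=o(R)$, also $u\le2\eta$ on $\pl B_R$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put $z:=2\eta(t)h^{4\chi(|y|/R)}$. Then $|\Delta z|\le Ch^2|\log h|^2z\le z$, so that
\[
z_t-\Delta z\ge-2z\ge z\log z+\mu z .
\]
Moreover $\pl_\nu z=0$ on $\pl\cO$, and $u\le z$ on $\pl B_R$ and, outside $B_R$, at $t=0$. Hence $u\le z$ in $\cO\setminus B_R$. This completes the proof of the two bounds on $u$.

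Finally fix $t$ and let $\tilde u(\cdot,s):=u(\cdot,s)\exp(\int_s^t\mu)\le u(\cdot,s)$ for $(t-1)_+\le s\le t$. Outside $B_{2R}$ we have
\[
\tilde u+|\tilde u_s-\Delta\tilde u|\le u+|u\log u|\le Ch^2\eta(t),
\]
because $|\log\eta|\le h^{-2}$. The local gradient estimate for the heat equation gives the bound on $Du$.
\end{proof}

\subsection*{The formation of the paraboloid}

\begin{lem}\label{form}
Let $s\in[2S,3S]$, and let $\zeta$ be a maximum point of $u(\cdot,s)$. Then $|\zeta|\le6K$ and
\[
\bigl\|u(\cdot,s)/u(\zeta,s)-G_\zeta\bigr\|_{W^{1,\infty}(\cO)}\le Ch^{n+1}.
\]
\end{lem}

\begin{proof}
The bound on $\zeta$ follows from Lemma~\ref{loc}, since $u(\zeta,s)\ge1$. Define $\varphi$ on $[0,\infty)$ by
\[
\varphi(0)=0,\qquad\varphi'(r)=\e^{(r-8K)^2/8}\int_r^\infty\e^{-(\sigma-8K)^2/8}\,d\sigma .
\]
Then $4\varphi''+(8K-r)\varphi'=-4$ and $0<\varphi'\le C\e^{8K^2}$. Let $w=W\cdot e$ with $|e|=1$. We show that
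\[
\Psi(y,z,t):=(w-2P)(y,t)-(w+2P)(z,t)-\frac KS\bigl(2(s-t)+\varphi(|y-z|)\bigr)
\]
is nonpositive on $\overline\cO\times\overline\cO\times[s-S,s]$.

Suppose that $\Psi$ has a positive maximum at $(y,z,t)$. Clearly $y\ne z$. The bound $|W|\le K+P$ shows that $t>s-S$ and $P(y,t)+P(z,t)<2K$. This has two consequences. First, $y$ and $z$ are interior points, because $P\ge h^{-4}/2$ on $\pl\cO$. Second, $|W(y,t)-W(z,t)|\le4K$. With $r=|y-z|$ and $\hat e=(y-z)/r$ we obtain
\[
(F(y,t)-F(z,t))\cdot\hat e\le\frac{4K-r}{1-\e^{-t}}\le8K-r .
\]
The gradients of $w-2P$ at $y$ and of $w+2P$ at $z$ both equal $(K/S)\varphi'(r)\hat e$. Add the second derivatives of $\Psi$ in the directions $(\hat e,-\hat e)$ and $(e_i,e_i)$, where $\{e_i\}$ is an orthonormal basis of $\hat e^\perp$. This gives
\[
\Delta(w-2P)(y,t)-\Delta(w+2P)(z,t)\le4(K/S)\varphi''(r).
\]
Now \eqref{W} and \eqref{P} lead to the contradiction
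\[
0\le\Psi_t\le\frac KS\bigl(4\varphi''+(8K-r)\varphi'+2\bigr)=-\frac{2K}S .
\]

We use $\Psi\le0$ with $t=s$ and $z=\zeta$. Here $W(\zeta,s)=\zeta$, $P(\zeta,s)\le C\eta_0$ and $(K/S)\varphi\le Ch^{-2}\e^{-K^2}\le\eta_0$. Hence $|W-\zeta|\le2\eta/u+C\eta_0$. The function $\hat u:=u(\cdot,s)/u(\zeta,s)$ is at most $\min\{1,u\}$, so $\hat u|W-\zeta|\le C\eta_0$. It follows that $|D\hat u|\le C/h$ and, since $\e^{-s}\le h\eta_0$,
\begin{equation}\label{ode}
|2D\hat u+(y-\zeta)\hat u|\le C\eta_0\quad\text{in }\cO .
\end{equation}
This says that $|D(\hat u/G_\zeta)|\le C\eta_0/G_\zeta$. Integration along rays from $\zeta$ gives $|\hat u-G_\zeta|\le C\eta_0$ in $B_{2R}$. Outside $B_{2R}$ both functions are at most $3\eta_0$. The estimate for the gradient then follows from \eqref{ode}.
\end{proof}

\subsection*{The position of the vertex}

\begin{lem}\label{shift}
If \eqref{smooth} holds, then $\zeta=hb+O(h^2|\log h|^3)$ in Lemma~\ref{form}.
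\end{lem}

\begin{proof}
With the notation of \eqref{b}, set
\[
\psi:=\e^t\Bigl(\tfrac16D^3g(0)[\Sigma y]^3+\Sigma y\cdot\int_0^tq\Bigr),\qquad
\bar F:=-\e^tA\Sigma y+hD\psi .
\]
Since $\Sigma'=-\e^tA\Sigma^2$, we have $\psi_t=\Delta\psi-\e^tA\Sigma y\cdot D\psi+\psi$. It follows that $E:=F-\bar F$ solves
\[
E_t-LE=(I+D\bar F)E+h^2D^2\psi\,D\psi .
\]
In $B_{3R}$ we have $|I+D\bar F|\le C\e^{-t}$, $|D^2\psi\,D\psi|\le C\e^{-t}(1+|y|^3)$ and $|E(y,0)|\le Ch^2|y|^3$. By Lemma~\ref{loc}, for $t\le3S$,
\[
h^2(1+|y|^3)\le C\Bigl(h^2K^3+\frac{\eta_0}{hu}\Bigr)\quad\text{in }B_{3R}.
\]
On $\pl B_{3R}$ the gradient bound of Lemma~\ref{loc} holds without the factor $1-\e^{-t}$, because $u(\cdot,0)$ is exponentially small in $C^2(B_{4R}\setminus B_{2R})$. Therefore $|E|\le P$ there.

The coefficient $C\e^{-t}$ is removed by a bounded integrating factor. In view of \eqref{P}, we may then compare $|E|$ with a multiple of $h^2K^3(2-\e^{-t})+P/h$. We find $|E|\le C(h^2K^3+P/h)$ in $B_{3R}\times[0,3S]$. At $(\zeta,s)$ we have $F=0$, $P\le C\eta_0$ and $\bar F=-\zeta+hb+O(K^2\e^{-s})$. The assertion follows.
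\end{proof}

\section{The stability of the Gaussian profile}\label{S3}

\subsection*{The decomposition}
Let $\varrho:=\operatorname{dist}(\cdot,\pl\cO)$. For a center $\xi$ we write $G=G_\xi$ and $\ell=\varrho(\xi)$. Two cases are treated together.

In the \emph{interior case}, $\xi\in\cO$, $\beta:=\e^{-\ell^2/4}$, and $\cZ_\xi$ is the span of $G$ and all $e\cdot DG$.

In the \emph{boundary case}, $\xi\in\pl\cO$, $\beta:=h$, and $\cZ_\xi$ is the span of $G$ and the $e\cdot DG$ with $e$ tangent to $\pl\cO$ at $\xi$.

In both cases $\beta\to0$ implies $h\to0$. Up to a rotation, $\cO-\xi$ then tends to $\R^n$ or to a half-space.

Suppose that $\beta(\zeta)$ and $\delta$ are small, and that $\|u(\cdot,t)-G_\zeta\|_\infty\le\delta$ for some normalization. We can then change $\log a(t)$ and the center by $O(\delta)$ so that
\begin{equation}\label{dec}
u=G_\xi+v,\qquad v\perp\cZ_\xi\ \text{ in }L^2(\cO).
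\end{equation}
This follows from the implicit function theorem. Indeed, up to signs and an error $O(\delta)$, the derivative of the orthogonality conditions is the Gram matrix of $G$ and the $e_i\cdot DG$, which is uniformly invertible. The decomposition is locally unique and $C^1$ in time. It can be continued as long as $\beta$ and
\[
N(t):=\|v(\cdot,t)\|_\infty
\]
stay small. We assume this smallness in the rest of the section.

With $\lambda:=\mu-n/2$, equation \eqref{u} becomes
\begin{equation}\label{v}
v_t=\cL v+Q+\lambda u+\dot\xi\cdot DG,\qquad\pl_\nu v=-\pl_\nu G,
\end{equation}
where
\[
\cL:=\Delta-\tfrac14|y-\xi|^2+1+\tfrac n2,\qquad Q:=u\log(u/G)-v .
\]
We have $\cL G=G$ and $\cL DG=0$. Elementary bounds for $(1+s)\log(1+s)-s$ give
\begin{equation}\label{Q}
0\le Q\le\min\{v^2/G,\ C|v|^{3/2}G^{-1/2}\}.
\end{equation}

Let $Z=G$ or $Z=e\cdot DG\in\cZ_\xi$ with $|e|=1$. In the boundary case $e$ is carried along $\xi$ as a tangent vector, with $|\dot e|\le C|\dot\xi|$. Differentiating $\int vZ=0$ and using Green's formula, we get
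\begin{equation}\label{proj}
\int_\cO(\lambda G+\dot\xi\cdot DG)Z+\int_\cO vZ_t
=\int_{\pl\cO}(Z\pl_\nu G+v\pl_\nu Z)-\int_\cO QZ .
\end{equation}
Here $\int vZ_t=O(N|\dot\xi|)$. With the origin placed at $\xi$,
\begin{equation}\label{normal}
\pl_\nu G=-\tfrac12(y\cdot\nu)G,\qquad
\pl_\nu(e\cdot DG)=\bigl(\tfrac14(e\cdot y)(y\cdot\nu)-\tfrac12e\cdot\nu\bigr)G .
\end{equation}
In the boundary case $|y\cdot\nu|\le Ch|y|^2$ and $|e\cdot\nu|\le Ch|y|$ on $\pl\cO$, so both expressions are $O(hG^{1/2})$. In the interior case, since $\pl\cO\cap B_r(\xi)$ has area at most $Cr^{n-1}$,
\begin{equation}\label{bdry}
\Bigl|\int_{\pl\cO}(Z\pl_\nu G+v\pl_\nu Z)\Bigr|\le C\ell^{n+1}\beta(\beta+N).
\end{equation}
Together with \eqref{Q} and \eqref{proj}, this shows that in both cases
\begin{equation}\label{mod}
|\lambda|+|\dot\xi|\le C(N^{3/2}+\beta).
\end{equation}
Using the first bound in \eqref{Q} inside $B_r(\xi)$ and the second outside, we also have
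\begin{equation}\label{Qint}
\int_\cO Q|Z|\le C\int_{\cO\cap B_r(\xi)}(1+|y-\xi|)\,v^2+C\beta^4,\qquad r:=8\sqrt{\log(1/\beta)} .
\end{equation}

For the barrier arguments we write \eqref{v} as $v_t-\Delta v=\alpha v+\lambda G+\dot\xi\cdot DG$. By the mean value theorem, $\alpha\le\log(G+N)+\frac n2+2$. Hence $\alpha\le-1$ outside a ball $B_{r_0}(\xi)$ of fixed radius, and $\alpha$ is bounded inside it. With $k:=\max\{1,-\alpha\}$,
\begin{equation}\label{damp}
|v_t-\Delta v+kv|\le C|v|\mathbf 1_{B_{r_0}(\xi)}+C(N^{3/2}+\beta)G^{1/2}.
\end{equation}
We also fix the function $\vartheta(s):=(1-s)_+^3$.

\subsection*{An estimate in the maximum norm}

\begin{lem}\label{step}
There are $\tau_0\ge1$ and $\theta\in(0,1)$ such that, if $\delta\le\theta$ and if $N\le\delta$ and $\beta\le\theta\delta$ on $[t-\tau_0,t]$, then $N(t)\le\delta/2$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples, all in the same case, with $\tau_0\to\infty$ and $\theta\to0$. Move $(\xi(t),t)$ to $(0,0)$. By \eqref{mod}, $|\lambda|+|\dot\xi|=o(\delta)$. By \eqref{Q}, $Q=o(\delta)$ locally uniformly. In the boundary case, $\pl_\nu G=o(\delta)$ locally in $C^2$. Along a subsequence, $v/\delta$ therefore converges locally uniformly to a function satisfying the hypotheses of Lemma~\ref{liou}, and this function is zero. So the right side of \eqref{damp} is at most $\sigma\delta$ on $\cO\times[-1,0]$, where $\sigma\to0$.

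In the boundary case let $m:=1$. In the interior case let $m:=\frac12\sqrt{\log(1/\delta)}$. We claim that, for times in $[-1,0]$,
\[
k\ge m^2\ \text{ in }\{\varrho\le1\},\qquad|\pl_\nu v|\le C\sqrt\theta\,\delta m\ \text{ on }\pl\cO .
\]
This is clear in the boundary case. In the interior case the first bound holds because $G\le\beta^{1/2}\le\delta^{1/2}$ in $\{\varrho\le1\}$. The second holds because $s\log(1/s)$ increases near $0$, so that
\[
|\pl_\nu G|\le\beta\sqrt{\log(1/\beta)}\le\sqrt{\theta\delta}\,\sqrt{\delta\log(1/\delta)} .
\]

The function $\vartheta(m\varrho)$ has normal derivative $3m$. Its Laplacian is $O(m^2)$ and vanishes outside $\{\varrho\le1\}$. Choosing first $C_1$ and then $C_2$ large, we obtain from the comparison principle for $\pl_t-\Delta+k$ that
\[
|v(\cdot,s)|\le\delta\Bigl(\e^{-(s+1)}+\sigma+\sqrt\theta\,\bigl(C_1\vartheta(m\varrho)+C_2\bigr)\Bigr)\quad\text{for }s\in[-1,0].
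\]
Thus $N(0)\le(\e^{-1}+o(1))\delta<\delta/2$, a contradiction.
\end{proof}

\begin{lem}\label{stab}
There is $\Lambda_0$ such that the following holds for small $h$. Suppose that $N\le\delta$ on $[t_0-\tau_0,t_0]$. In the boundary case assume that $0<\delta\le\theta/8$. In the interior case assume that $0<\delta\le Ch^2$ and that $\ell\ge\Lambda_0$ on this interval. Then
\[
N(t)<\bar N(t):=\beta(t)/\theta+2\delta\,\e^{-(t-t_0)/4\tau_0}
\]
for all $t\ge t_0$ in the boundary case, and for as long as $\ell\ge\Lambda_0$ in the interior case.
\end{lem}

\begin{proof}
Let $t>t_0$ be the first time at which $N=\bar N$. In the interior case, \eqref{mod} and $\ell\le C/h$ show that up to time $t$
\[
|\dot\beta|/\beta\le\ell|\dot\xi|\le C\ell(\beta+h^2)\le1/4\tau_0,
\]
provided that $\Lambda_0$ is large and $h$ is small. So in both cases $\bar N\le\e^{1/4}\bar N(t)\le\theta$ on $[t-\tau_0,t]$. Lemma~\ref{step}, with $\e^{1/4}\bar N(t)$ in place of $\delta$, gives $N(t)<\bar N(t)$, a contradiction.
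\end{proof}

\subsection*{A pointwise estimate}
Assume \eqref{reg}. For each $x\in[x_0,p(x_0)]$, the function $|\cdot-x|^2$ has a unique and nondegenerate minimum on $\pl\Omega$. This property is stable under perturbations of $x$. Hence the segment has a compact neighborhood $\cK$, relative to $\overline\Omega$, on which $p$ and $d$ are smooth, $J>0$, and
\[
|z-x|^2\ge d(x)^2+c|z-p(x)|^2\quad\text{for }z\in\pl\Omega .
\]
If $h\xi\in\cK$, we write $\bar\xi:=p(h\xi)/h$. In the interior case we then have
\begin{equation}\label{dom}
G(y)\le\beta\,\e^{-c|y-\bar\xi|^2},\qquad|y-\xi|\le\ell+|y-\bar\xi|\qquad\text{for }y\in\pl\cO .
\end{equation}
In the boundary case we set $\bar\xi:=\xi$.

\begin{lem}\label{point}
Suppose that $N\le C\beta$ on $I=[t-\log(1/\beta(t)),t]$ and, in the interior case, that $h\xi\in\cK$ on $I$. Then, at time $t$,
\[
|v(y)|\le C\beta\bigl(\e^{-\gamma|y-\xi|}+(1+\ell)\,\e^{-\gamma|y-\bar\xi|}+\beta\bigr),
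\]
where $\gamma>0$ depends only on $\Omega$.
\end{lem}

\begin{proof}
For small $\gamma$ and any $z$, the function
\begin{equation}\label{Theta}
\Theta_z(y):=\exp\bigl(-\gamma\sqrt{1+|y-z|^2}+\gamma\vartheta(\varrho(y))\bigr)
\end{equation}
satisfies $|\Delta\Theta_z|\le\Theta_z/2$ in $\cO$ and $\pl_\nu\Theta_z\ge2\gamma\Theta_z$ on $\pl\cO$. By \eqref{mod}, $|\dot\xi|\le C\beta$ and $|\frac d{dt}\beta^{-1/2}|\le C$ on $I$. Hence $\beta$ is comparable to $\beta(t)$ on $I$, and $\xi$ and $\bar\xi$ move by a bounded amount.

Let now $\beta,\ell,\xi,\bar\xi$ denote the values at time $t$. On $I$, the right side of \eqref{damp} is at most $C\beta\Theta_\xi$. By \eqref{normal} and \eqref{dom}, $|\pl_\nu v|\le C\beta(1+\ell)\Theta_{\bar\xi}$. Since $k\ge1$, comparison gives, for $s\in I$,
\[
|v(\cdot,s)|\le C\beta\bigl(\Theta_\xi+(1+\ell)\Theta_{\bar\xi}+\beta\,\e^{t-s}\bigr).\qedhere
\]
\end{proof}

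\section{The energy}\label{S4}

Let $t_0:=3S$, and let $U$ be the solution of \eqref{u} normalized by $\int U^2=1$. Its multiplier $\mu$ is
\[
\cE(t):=\int_\cO\bigl(|DU|^2-U^2\log U\bigr).
\]
For the normalized Gaussian in $\R^n$ this integral equals $\cE_*:=\frac n2+\frac n4\log2\pi$.

\begin{lem}\label{energy}
For $t\ge t_0$ we have $\dot\cE=-2\int U_t^2$, and
\[
-C\le\cE\le\cE_*+o(1),\qquad\e^{-\cE_*-1}\le\max U(\cdot,t)\le C .
\]
\end{lem}

\begin{proof}
The identity follows from \eqref{u} and $\int UU_t=0$. Lemma~\ref{form} and $|\cO|\le Ch^{-n}$ give $\cE(t_0)\to\cE_*$ and $U(\cdot,t_0)\le C$. The inequalities of Jensen and Gagliardo--Nirenberg give
\[
\int U^2\log U\le\frac n4\log\int U^{2+4/n}\le C+\frac n4\log\Bigl(1+\int|DU|^2\Bigr),
\]
so $\cE\ge-C$. The lower bound for $\max U$ follows from $\cE\ge-\log\max U$.

On $[t_0,t_0+\frac12]$, $U$ is bounded by comparison with an ordinary differential equation. For later $t$, let $M$ be the maximum of $U$ over $\overline\cO\times[t_0,t]$. On this set $U_t\le\Delta U+(\log M+C)U$. The $L^2$--$L^\infty$ estimate, over time intervals of length $\frac12$, gives $U\le CM^{1/2}$ on $[t_0+\frac12,t]$. Hence $M\le C$.
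\end{proof}

\begin{lem}\label{capture}
For all $\sigma,\delta>0$ there is $\tau_1$ such that the following holds for small $\ep$. If $\cE(t_1)\le\cE_*-\sigma$ for some $t_1\ge t_0$, then there are an interval $I\subset[t_1,t_1+\tau_1]$ of length $\tau_0$, a number $a>0$ and a point $\zeta\in\pl\cO$ such that $|U/a-G_\zeta|\le\delta$ in $\cO\times I$.
\end{lem}

\begin{proof}
Consider a sequence of counterexamples with $\ep\to0$ and $\tau_1\to\infty$. By Lemma~\ref{energy}, we can choose $I\subset[t_1+1,t_1+\tau_1]$ with $\int_I\int U_t^2\to0$. Along a subsequence, $\cE\to\mu_\infty\le\cE_*-\sigma$ uniformly on $I$. Put $a:=\e^{n/2-\mu_\infty}$.

Take any points $z\in\overline\cO$ such that $\max_IU(z,\cdot)$ stays bounded away from zero. After translation by $z$, a subsequence of $U$ converges, locally uniformly in space and uniformly on $I$. The limit is a nonzero steady solution of \eqref{u} with $\mu=\mu_\infty$, in $\R^n$ or in a half-space, and its $L^2$ norm is at most $1$. By even reflection and Lemma~\ref{gauss}, it is $a$ times a Gaussian, which in the second case is centered on the boundary. Now
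\[
\int_{\R^n}a^2G^2=\e^{2(\cE_*-\mu_\infty)}>1 .
\]
Hence the limit domain is a half-space, and the square of the limit has integral larger than $\frac12$.

Apply this first to maximum points of $U$. We get $\zeta\in\pl\cO$ such that $U-aG_\zeta\to0$ uniformly at bounded distance from $\zeta$. If the convergence were not uniform in $\cO\times I$, there would be points $z$ as above with $|z-\zeta|\to\infty$. The two limits would together contribute more than $1$ to $\int U^2$, which is impossible. So the convergence is uniform, contrary to the choice of the sequence.
\end{proof}

\section{The proofs of Propositions~\ref{P1}, \ref{P2} and \ref{P3}}\label{S5}

\begin{proof}[Proof of Proposition~\ref{P1}]
By Lemma~\ref{loc}, $\Gamma^\ep(t)\subset B_{6hK}$ for $t\le t_0=3S$, and $hK\to0$. By Lemma~\ref{form}, the interior decomposition \eqref{dec} exists on $[2S,3S]$, with $N\le Ch^2$ and $|\xi-\zeta|\le Ch^2$. Lemma~\ref{stab} continues it for as long as $\ell\ge\Lambda_0$. We set
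\[
X^\ep:=h\xi,\qquad t_\ep:=t_0+2h^{-3}.
\]
By \eqref{mod}, $|\dot\xi|\le C(\beta+h^2\e^{-c(t-t_0)})$. While $\xi$ has moved by less than $1$, we have $\beta\le\e^{-c/\ep}$. So $\xi$ moves by $O(h^2)$ during $[t_0,t_\ep]$. With \eqref{tip} and Lemma~\ref{shift}, this proves the assertions about $\Gamma^\ep$ and $X^\ep(t_\ep)$.

Since $\log(1/\beta)\le Ch^{-2}$, Lemma~\ref{stab} yields
\begin{equation}\label{Nb}
N\le C\beta\quad\text{for }t\ge t_0+h^{-3}.
\end{equation}
This gives the first estimate in \eqref{P1est}. Inserting \eqref{Nb} in \eqref{proj}, \eqref{bdry} and \eqref{Qint}, where $r=4\ell$, we find $|\dot\xi|\le C\ell^{n+1}\beta^2$. This gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
We first prove \eqref{law1} at the times $t\ge t_\ep$ up to which $X^\ep$ has stayed in $\cK$. It suffices to show that $r^\ep\to0$ along any sequence of such pairs $(\ep,t)$ with $\ell\to\infty$. By \eqref{Nb}, Lemma~\ref{point} applies.

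We begin by showing that
\begin{equation}\label{layer}
v(z,t)/G(z)\to1\quad\text{if $z\in\pl\cO$ and $|z-\bar\xi|$ stays bounded.}
\end{equation}
In coordinates along the principal directions at $\bar\xi$, such points satisfy
\begin{equation}\label{laplace}
|z-\xi|^2=\ell^2+\sum_{i<n}(1-h\ell\kappa_i)z_i^2+O(h).
\end{equation}
In particular $G(z)$ is comparable to $\beta$. Rotate so that $\nu(z)=-e_n$, and set
\[
\tilde u(x,s):=\frac{u(z+x/\ell,\ t+s/\ell^2)}{G_{\xi(t)}(z)},\qquad-\ell^2\le s\le0 .
\]
Under this rescaling $G$ tends to $\e^{x_n/2}$, and $v$ stays uniformly bounded by \eqref{Nb}. Moreover, locally uniformly,
\[
\tilde u_s-\Delta\tilde u=\ell^{-2}\tilde u\bigl(\log\tilde u+\log G_{\xi(t)}(z)+\mu\bigr)=-\tfrac14\tilde u+o(1).
\]
Any limit $\tilde u_\infty$ thus solves $w_s=\Delta w-\frac14w$ in $\{x_n>0\}\times(-\infty,0]$ with the Neumann condition. The difference $\tilde u_\infty-2\cosh(x_n/2)$ is a bounded solution of the same problem, and it vanishes by the maximum principle. Evaluating at the origin gives \eqref{layer}.

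We now use \eqref{proj} with $Z=e\cdot DG$. By \eqref{dom} and \eqref{Nb}, dominated convergence applies to the two boundary integrals divided by $\ell^2\beta^2$. In view of \eqref{normal}, \eqref{layer} and \eqref{laplace}, each of these integrals equals
\[
\tfrac14\ell^2\beta^2\Bigl((2\pi)^{(n-1)/2}J(h\xi)^{-1/2}\,e\cdot\nu(\bar\xi)+o(1)\Bigr).
\]
Lemma~\ref{point} and \eqref{Nb} give
\[
|v|\le C\beta\bigl(\e^{-\gamma|y-\xi|}+\min\{1,\ell\,\e^{-\gamma|y-\bar\xi|}\}+\beta\bigr).
\]
Hence, by \eqref{Qint}, $\int Q|Z|\le C\ell(\log\ell)^n\beta^2=o(\ell^2\beta^2)$. Next,
\[
\lambda\int_\cO GZ=\frac\lambda2\int_{\pl\cO}G^2\,e\cdot\nu=O(\beta^3).
\]
The rest of the left side of \eqref{proj} is $\frac14(2\pi)^{n/2}\dot\xi\cdot e+o(|\dot\xi|)$. Since $e$ is arbitrary,
\[
\dot\xi=\sqrt{\frac2{\pi J(h\xi)}}\;\ell^2\e^{-\ell^2/2}\bigl(\nu(\bar\xi)+o(1)\bigr),
\]
which is \eqref{law1}.

Take $\Lambda$ so large that $\omega\le\frac12$ on $(0,1/\Lambda]$. On $\cK$ we have $Dd=-\nu(p)$ and $Dp\,\nu(p)=0$. Thus, while $X^\ep\in\cK$ and $\ell\ge\Lambda$, the distance $d(X^\ep)$ decreases at a rate which is bounded below for fixed $\ep$, and
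\[
\Bigl|\frac d{dt}p(X^\ep)\Bigr|\le C|r^\ep|\,\Bigl|\frac d{dt}d(X^\ep)\Bigr| .
\]
The total displacement of $p(X^\ep)$ is therefore at most $C\int_{\Lambda h}^{\operatorname{diam}\Omega}\omega(h/s)\,ds$, where we may take $\omega$ nondecreasing. This tends to $0$. So $X^\ep$ remains within $o(1)$ of $[x_0,p(x_0)]$, it does not leave $\cK$, and it reaches the distance $\Lambda h$ in finite time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
We first show that the energy drops. Let $t'<T_\ep$ be the time at which $\ell=\Lambda+1$. By \eqref{law1}, $T_\ep-t'\le C(\Lambda)$. At both times $U=a(G+v)$, where $c\le a\le C$ by Lemma~\ref{energy}, and $N\le1/100$ if $\Lambda$ is large. The two centers are at distance at least $1$. Hence $|U(\cdot,T_\ep)-U(\cdot,t')|\ge c$ on the ball of radius $1/10$ around the center with the larger $a$. Consequently
\[
c\le\|U(\cdot,T_\ep)-U(\cdot,t')\|_{L^2}^2\le\tfrac12(T_\ep-t')\bigl(\cE(t')-\cE(T_\ep)\bigr).
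\]
It follows that $\cE(T_\ep)\le\cE_*-\sigma$ for some $\sigma>0$ independent of $\ep$.

Next we check that the tip cannot move far in a bounded time. Let $\sigma_0:=\frac14\e^{-\cE_*-1}$, so that $\sigma_0\log\sigma_0+\cE\sigma_0\le0$. As $U$ is bounded, $(U-\sigma_0)_+$ is a subsolution of $w_t=\Delta w+Cw$. For large $\Lambda$ we have $U\le CG+\sigma_0$ at time $T_\ep$. With $\Theta$ as in \eqref{Theta}, comparison gives
\[
U\le\sigma_0+C\e^{C(t-T_\ep)}\Theta_{\xi(T_\ep)}\quad\text{for }t\ge T_\ep .
\]
Since $\max U\ge4\sigma_0$, the maximum points of $U$ lie within $C(1+t-T_\ep)$ of $\xi(T_\ep)$.

Apply Lemma~\ref{capture} with $t_1=T_\ep$ and a small fixed $\delta$. We obtain a time $t_2\le T_\ep+C$ such that the boundary decomposition exists on $[t_2-\tau_0,t_2]$, with $N\le\theta/8$. From now on $\xi$ denotes its center, and $Y^\ep:=h\xi$. By Lemma~\ref{stab} and \eqref{mod}, it exists for all $t\ge t_2$, and
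\[
N+|\lambda|+|\dot\xi|\le C\bigl(h+\e^{-c(t-t_2)}\bigr).
\]
Choose $T_\ep'=T_\ep+C|\log\ep|$ so that the right side is $O(h)$ for $t\ge T'_\ep-|\log h|$. During $[t_2,T_\ep']$, $\xi$ moves by a bounded amount. This proves all the assertions except the formula for $\dot Y^\ep$, which is trivial if $n=1$.

Let $n\ge2$, and take any sequence of pairs $(\ep,t)$ with $\ep\to0$ and $t\ge T_\ep'$. Choose coordinates $y=(y',y_n)$ in which $\xi(t)=0$ and, within distance $c/h$ of the origin,
\[
\cO=\{y_n>h^{-1}f(hy')\},\qquad f(0)=0,\quad Df(0)=0 .
\]
Then $\nabla H(Y^\ep(t))=D\Delta f(0)$. We may assume that $D^2f(0)$ converges to a matrix $\mathsf K$. We use \eqref{proj} with $Z=e\cdot DG$, where $e$ is tangent. The part of $\pl\cO$ outside the chart contributes an exponentially small amount.

On the graph, $G^2=\e^{-|y'|^2/2}(1+O(h^2|y'|^4))$, and $y\cdot\nu$ times the area element equals
\[
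\Bigl(\frac h2D^2f(0)[y']^2+\frac{h^2}3D^3f(0)[y']^3+O(h^3|y'|^4)\Bigr)dy' .
\]
Computing the Gaussian moments, we obtain
\begin{equation}\label{force}
\begin{aligned}
\int_{\pl\cO}Z\pl_\nu G&=\frac14\int_{\pl\cO}(e\cdot y)(y\cdot\nu)G^2\\
&=\frac{h^2}4(2\pi)^{(n-1)/2}\,e\cdot\nabla H(Y^\ep(t))+O(h^3).
\end{aligned}
\end{equation}

The other terms of order $h^2$ cancel by symmetry. To see this, note that a subsequence of $v(\cdot,t+\cdot)/h$ converges locally uniformly to a bounded function $V$ on $\{y_n\ge0\}\times(-\infty,0]$. By \eqref{v}, and in the notation of Lemma~\ref{liou},
\[
V\perp\cZ,\qquad V_t-\cL V\in\cZ,\qquad\pl_\nu V=\tfrac14(\mathsf Ky'\cdot y')G .
\]
That lemma applies to $V(y',y_n,\cdot)-V(-y',y_n,\cdot)$. Hence $V$ is even in $y'$.

By \eqref{normal}, $\pl_\nu Z/h$ converges to a function which is odd in $y'$. So $\int_{\pl\cO}v\,\pl_\nu Z=o(h^2)$. Next, $Q/h^2\to V^2/2G$ locally uniformly, and the tails are controlled by \eqref{Q} and Lemma~\ref{point}, as in \eqref{Qint}. Thus
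\[
h^{-2}\int_\cO QZ\to-\frac14\int_{\{y_n>0\}}(e\cdot y)\,V(y,0)^2\,dy=0 .
\]
Finally, $\lambda\int GZ=\frac\lambda2\int_{\pl\cO}G^2e\cdot\nu=o(h^2)$, because $\lambda=O(h)$ and $e\cdot\nu/h$ has an odd limit.

The rest of the left side of \eqref{proj} is $\frac18(2\pi)^{n/2}\dot\xi\cdot e+o(|\dot\xi|)$. Comparing with \eqref{force}, we conclude that $\dot\xi=h^2(\sqrt{2/\pi}\,\nabla H(Y^\ep)+o(1))$, which is \eqref{law2}.
\end{proof}

\section{The proof of the main theorem}\label{S6}

\begin{proof}[Proof of Theorem~\ref{main}]
We may take $\Lambda_0$ so large that \eqref{tip} applies along $X^\ep$. It is then enough to follow the curves $X^\ep$ and $Y^\ep$.

Given $\lambda<d(x_0)^2/2$, choose $\sigma\in(0,d(x_0))$ with $2\lambda<(d(x_0)-\sigma)^2$. By \eqref{P1est}, the speed of $X^\ep$ is $o(\e^{-\lambda/\ep})$ while $X^\ep\in B_\sigma(x_0)$. Together with the rest of Proposition~\ref{P1}, this proves (i).

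Assume \eqref{reg}. By \eqref{law1}, $\ell=d(X^\ep)/\sqrt\ep$ satisfies
\[
\dot\ell=-\bigl(1+O(\omega(1/\ell))\bigr)\sqrt{\frac2{\pi J(X^\ep)}}\;\ell^2\e^{-\ell^2/2},
\]
and the first factor lies in $[\frac12,\frac32]$. Let $\ell_0:=\ell(t_\ep)$, which tends to infinity. The integral $\int_\Lambda^{\ell_0}s^{-2}\e^{s^2/2}ds$ is asymptotic to $\ell_0^{-3}\e^{\ell_0^2/2}$, and the range $s\le\ell_0-1$ contributes a vanishing fraction of it. While $\ell\ge\ell_0-1$, we have $X^\ep\to x_0$ by Proposition~\ref{P2}. Since $t_\ep=\e^{o(1/\ep)}$, it follows that
\begin{equation}\label{life}
T_\ep=(1+o(1))\sqrt{\frac{\pi J(x_0)}2}\;\frac{\ep^{3/2}}{d(x_0)^3}\,\exp\Bigl(\frac{d(X^\ep(t_\ep))^2}{2\ep}\Bigr),
\end{equation}
and that $\ell$ reaches $\ell_0-1$ at a time $(1-o(1))T_\ep$. This gives the limit of $\ep\log T_\ep$ and the first convergence in (ii). The second is contained in Propositions~\ref{P1} and \ref{P2}.

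By Proposition~\ref{P3}, $Y^\ep(T_\ep')\to p(x_0)$ and $\ep^{3/2}(T'_\ep-T_\ep)\to0$. The third convergence now follows from \eqref{law2} and Gronwall's lemma. The error in \eqref{law2} is uniform in time. Hence, for small $\ep$, $Y^\ep$ cannot leave a given small geodesic ball around a nondegenerate local maximum point of $H$. This gives the last assertion of (ii).

If \eqref{smooth} also holds, then $X^\ep(t_\ep)=x_0+\ep b+o(\ep)$. The gradient of $d^2/2$ at $x_0$ is $x_0-p(x_0)$, so (iii) follows from \eqref{life}.
\end{proof}

\appendix

\section{A Liouville property}

Let $G=G_0$ and $\cL=\Delta-\frac14|y|^2+1+\frac n2$. Let $\Pi$ be $\R^n$ or $\{y_n>0\}$. Let $\cZ$ be spanned by $G$ and the $\pl_iG$, where $i\le n$ in the first case and $i<n$ in the second.

\begin{lem}\label{liou}
Let $V$ be a bounded continuous weak solution of $V_t-\cL V=f$ in $\Pi\times(-\infty,0]$, with $\pl_\nu V=0$ on $\pl\Pi$. Suppose that $f$ is bounded and that $f(\cdot,t)\in\cZ$ and $V(\cdot,t)\perp\cZ$ for all $t$. Then $V=0$.
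\end{lem}

\begin{proof}
After an even reflection, $V$ is defined in $\R^n$ and is orthogonal to $G$ and to all $\pl_iG$. Let $\phi$ be a Hermite function of degree $j\ge2$, so that $\cL\phi=(1-j)\phi$ and $\phi\perp\cZ$. The function $m(t):=\int V\phi$ is bounded on $(-\infty,0]$ and solves $m'=(1-j)m$. Hence $m=0$. Thus $V(\cdot,t)$ is orthogonal to all polynomials in $L^2(G\,dy)$, where they are dense.
\end{proof}

\section{The steady states in the whole space}

Uniqueness of the positive solution below is known; see \cite{DMS,Tr}. We include a short proof of the version we need.

\begin{lem}\label{gauss}
Let $U\in L^2\cap L^\infty(\R^n)$ be a nonnegative, nonzero solution of $\Delta U+U\log U+\mu U=0$. Then $U=\e^{n/2-\mu}G_\zeta$ for some $\zeta\in\R^n$.
\end{lem}

\begin{proof}
By \cite{Va}, the strong maximum principle holds for nonnegative solutions of $\Delta U\le f(U)$ if $f$ is continuous and nondecreasing, $f(0)=0$ and $\int_0(sf(s))^{-1/2}ds=\infty$. Here we can take $f(s)=2s|\log s|$ near $0$. So $U$ is positive and smooth.

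Since $DU$ is bounded and $U\in L^2$, $U$ tends to $0$ at infinity. Then $\Delta U\ge U$ outside a ball, and $U$ and $DU$ decay exponentially. Each $z_i:=2\pl_iU+y_iU$ therefore lies in $L^2$. It solves $\Delta z_i+(\log U+\mu)z_i=0$, that is, $\operatorname{div}(U^2D(z_i/U))=0$. As in \cite{BCN}, we test with $\chi^2z_i/U$, where $\chi$ is a cutoff function, and get
\[
\int\chi^2U^2|D(z_i/U)|^2\le4\int z_i^2|D\chi|^2 .
\]
Letting $\chi\to1$, we see that $z_i/U$ is a constant $\zeta_i$. Hence $U=aG_\zeta$, and the equation gives $\log a=n/2-\mu$.
\end{proof}

\end{document}
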